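\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\psl}{\mathfrak{psl}_{2|2}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\V}{\mathsf{V}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\upr}{\mathsf{W}^{k}_{\mathrm{pr}}}
\newcommand{\spr}{\mathsf{W}_{k}^{\mathrm{pr}}}
\newcommand{\umin}{\mathsf{W}^{k}_{\mathrm{min}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
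\newcommand{\cH}{\mathcal{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\Wh}{Wh}

\title{The Simple Principal W-Algebras of $\psl$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the ideals of the principal W-algebra of $\psl$ at every noncritical level $k$ and classify the irreducible lower-bounded modules of its simple quotient. The universal algebra is simple unless $k=\pm u/v$, with $u,v$ coprime and $v\ge2$. In that case it has exactly one nonzero proper ideal, generated in conformal weight $(u+1)(v-1)$, and the highest weights of the simple quotient form $\frac12(u-1)(v-1)$ lines and $\frac12v(v-1)$ isolated points. The simple quotient is never rational, and it is $C_2$-cofinite precisely when $k=\pm1/v$ with $v\ge2$. These results prove and extend three conjectures of Fehily, Raymond and Ridout. We also show that the universal small $N=4$ superconformal algebra is simple at central charges $-12$ and $-18$.
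\end{abstract}

\section{Introduction}

The Lie superalgebra $\psl$ has two kinds of nontrivial quantum Hamiltonian reduction. The minimal reduction $\umin$ is the small $N=4$ superconformal algebra of central charge $-6(k+1)$ \cite{KRW}, which has a long history in string theory. The principal reduction $\upr$ was studied only recently, by Fehily, Raymond and Ridout \cite{FRR}. They found its operator product expansions, classified its irreducible lower-bounded modules and related it to $\umin$ by inverse reduction. Using work of Gorelik and Kac \cite{GK23}, they also decided whether $\upr$ is simple at each noncritical level other than $\pm1$ and $\pm2$.

Much less is known about the simple quotient $\spr$ when $k\in\QQ\setminus\ZZ$. For $k=\pm\frac12$, it is the algebra of symplectic fermions. Computations in \cite{FRR} led to three conjectures. The first is that $\spr$ is log-rational ($C_2$-cofinite but not rational) for $k=\pm\frac13$. The second is that it has infinitely many irreducibles for $k=\pm\frac32$. The third is that the singular vector of least conformal weight in $\upr$ always has multiplicity $1$ and horizontal grade $+1$. Our purpose is to answer these questions at all levels.

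Several of our tools come from the study of affine vertex algebras. Moving highest weights by reflections and spectral flow goes back to Arakawa's classification at admissible levels \cite{Ar16}. Gorelik and Serganova \cite{GS} and Gorelik and Kac \cite{GK25} have developed a theory of admissible modules for superalgebras, with results on maximal ideals and on descent to simple affine quotients. Our intermediate Theorem~\ref{thm:Z} overlaps with this theory, though we prove it independently. We control associated varieties with a super version of the differential equation that Adamovi\'c, Dai and Sun \cite{ADS} found for symbols of singular vectors. Finally, the passage to $\upr$ through Whittaker vectors is modelled on \cite{Ar15,Kos}.

\subsection{Outline and results}

Throughout, $k\ne0$ and modules are untwisted. Our main results are as follows.
\begin{itemize}
\item $\upr$ is simple if and only if $k\notin\QQ\setminus\ZZ$. For $k=\pm u/v$, with $u\ge1$ and $v\ge2$ coprime, it has exactly one nonzero proper ideal. This is generated by a singular vector of grade $+1$ and conformal weight $(u+1)(v-1)$ (Theorem~\ref{thm:ideal}).
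\item At these levels, the highest weights of the irreducible lower-bounded $\spr$-modules form $\frac12(u-1)(v-1)$ lines and $\frac12v(v-1)$ isolated points. They are listed in Theorem~\ref{thm:main}.
\item $\spr$ is never rational. It is $C_2$-cofinite if and only if $k=\pm1/v$ with $v\ge2$ (Theorem~\ref{thm:lisse}). Symplectic fermions thus begin an infinite series of log-rational W-algebras.
\end{itemize}

Section~\ref{sec:aff} treats the affine vertex superalgebra $\V^k(\psl)$. A free-field realisation bounds the conformal weight of any singular vector from above, and counting the zeros of its image in the Zhu algebra bounds it from below. The two bounds coincide. From this we deduce that the vacuum module has length two at every nonzero rational level, as was proved in \cite{GK23} for integers with $|k|\ge3$.

Section~\ref{sec:inv} transfers this result to the W-algebras. In particular, it settles the $N=4$ central charges $-12$ and $-18$ left open in \cite{GK23}. Section~\ref{sec:W} then proves the three results above.

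\section{The affine vertex superalgebra}\label{sec:aff}

\subsection{Conventions and known results}

We use the basis of $\g=\psl$ from \cite[Section~2.1]{FRR}. The even part $\g_0$ is spanned by two $\sltwo$-triples $\{E^i,H^i,F^i\}$, and $\h$ is spanned by $H^1$ and $H^2$. The invariant form has $\langle H^1,H^1\rangle=2=-\langle H^2,H^2\rangle$. The odd elements $e^{\pm\pm}$ and $f^{\pm\pm}$ span abelian subalgebras $\g_1$ and $\g_{-1}$, each a $\g_0$-module of spin $(\frac12,\frac12)$. Their superscripts are the signs of the eigenvalues of $H^1$ and $H^2$. We shall need the brackets
\begin{equation}\label{eq:br}
\begin{gathered}
{}[e^{+-},f^{++}]=E^1,\qquad [e^{-+},f^{++}]=-E^2,\qquad [e^{--},f^{++}]=\tfrac12(H^2-H^1),\\
[e^{++},f^{++}]=0,\qquad [F^1,f^{++}]=f^{-+},\qquad [F^2,f^{++}]=f^{+-}.
\end{gathered}
\end{equation}

The word \emph{grade} refers to the horizontal grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$. It is reversed by the automorphism $\iota$ that fixes $\g_0$ and sends $e^{\pm\pm}\mapsto f^{\pm\pm}\mapsto-e^{\pm\pm}$. The eigenspaces of $H^1+H^2$ are denoted by $\g^{(-2)}$, $\g^{(0)}$ and $\g^{(2)}$. The spectral flows $\sigma^\pm$ twist modules by Li's operator for $\pm\frac12(H^1+H^2)$ \cite{Li}, so that
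\[
X_m\quad\text{acts as}\quad X_{m\pm j}\pm\tfrac k2\langle H^1+H^2,X\rangle\delta_{m,0},\qquad X\in\g^{(2j)}.
\]
An ideal that annihilates a module also annihilates its spectral flows.

Exchanging the two copies of $\sltwo$ gives $\V^k(\g)\cong\V^{-k}(\g)$. In this section, we therefore fix $k=u/v$, with $u$ and $v$ coprime positive integers, and write $\V=\V^k(\g)$. With $r$ and $s$ integers, put
\[
A=\{r-sk: 0<r<u,\ 0\le s<v\},\qquad A^+=\{r-sk: 0\le r\le u,\ 0\le s<v\}.
\]
Both sets are preserved by $x\mapsto k-x$, and $|A^+|=(u+1)v$. We use three known results.
\begin{itemize}
\item[(K1)] At a nonzero level, the universal affine vertex superalgebra of $\g$ is simple if and only if the level is not rational \cite{GK07,HR}; see \cite[Section~1]{GK23}.
\item[(K2)] $\V^{-k-2}(\sltwo)$ is simple, and so is $\V^{k-2}(\sltwo)$ if $u=1$ \cite{GK07}. If $u\ge2$, the latter has exactly one nonzero proper ideal, whose top space has spin $u-1$ \cite[Section~2]{MY}. This ideal annihilates the irreducible module of highest weight $a-1$ for every $a\in A$ \cite{AM}.
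\item[(K3)] Let $\mathsf F$ consist of four fermionic ghost pairs $(p,\theta)$, of conformal weights $(1,0)$ and grades $(1,-1)$. There is a homomorphism
\[
\phi\colon\V\to\V^{k-2}(\sltwo)\otimes\V^{-k-2}(\sltwo)\otimes\mathsf F
\]
preserving conformal weight and grade. It maps $\g_1$ onto the span of the four $p$, and sends $X\in\g_0$ to $X+X^{\mathsf F}$, with $X^{\mathsf F}$ bilinear in $p$ and $\theta$ \cite[Section~3.1.1]{GQS}.
\end{itemize}

The image of $w$ in a Zhu algebra is denoted by $w_\circ$. The Zhu algebra of $\V$ is $U(\g)$. If an ideal of $\V$ or $\upr$ is generated by its top space, then its image in the Zhu algebra is generated by the image of that space. Indeed, the strong generators $X$ have conformal weight at most $2$, so Zhu's relations express $(X_{-m}w)_\circ$, for $m\ge1$, in terms of $X_\circ w_\circ$, $w_\circ X_\circ$ and the $(X_{-m'}w)_\circ$ with $m'<m$.

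\subsection{Zero sets and their symmetries}

A \emph{singular subspace} is an irreducible graded $\g$-submodule $\cS\subset\V$, of some conformal weight $n>0$, that is annihilated by all positive modes. One exists by (K1). It generates a proper ideal $\J$ with top space $\cS$. If $q$ is its largest grade, then its smallest grade is at least $q-4$. Applying $\iota$ if necessary, which does not change $n$, we assume that $q\le2$.

For an irreducible $\g_0$-module $\cM$, let $\cL(\cM)$ be the irreducible graded $\g$-module whose component of largest grade is $\cM$. We write $\cL(a,b)$ when $\cM$ has highest weight $(a-1,b-1)$. By the Sugawara formula, a top space $\cL(a,b)$ has conformal weight
\begin{equation}\label{eq:Delta}
\Delta=\frac{a^2-b^2}{4k}.
\end{equation}
The irreducible highest-weight $\V/\J$-modules are thus labelled by
\[
Z=\{(a,b)\in\CC^2:\cS_\circ\,\cL(a,b)=0\}.
\]

The submodule $\cS_\circ\cL(\cM)=U(\g_{-1})\cS_\circ\cM$ vanishes if and only if the grade-$0$ part of $\cS_\circ$ annihilates $\cM$. This part acts through its projection to $U(\g_0)$ along $U(\g)\g_1$, which is an adjoint submodule of filtration degree at most $n$. Put $\Omega^i=(H^i+1)^2+4F^iE^i$. The projection is generated by finitely many highest-weight vectors
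\begin{equation}\label{eq:hw}
(E^1)^i(E^2)^jg(\Omega^1,\Omega^2),\qquad i+j+2\deg g\le n,
\end{equation}
where $g$ is a polynomial and the spin $(i,j)$ occurs in $\cS$. Hence $\cS_\circ$ annihilates $\cL(\cM)$ if and only if the elements \eqref{eq:hw} annihilate $\cM$. In particular, $Z$ is the common zero set of the polynomials
\begin{equation}\label{eq:P}
P(a,b)=(a-1)\cdots(a-i)\cdot(b-1)\cdots(b-j)\cdot g(a^2,b^2).
\end{equation}
This gives a reflection rule.
\begin{itemize}
\item[(R)] A point of $Z$ stays in $Z$ if we negate a coordinate that is not a positive integer.
\end{itemize}
Let $Z_0$ be the common zero set of the $g(a^2,b^2)$. Then $(a,b)\in Z_0$ if and only if all the points $(\pm a,\pm b)$ lie in $Z$.

We also use the triangular decomposition defined by the sum of the grade and the eigenvalue of $H^1+H^2$. Its positive part is $\n'=\g^{(2)}\oplus\CC e^{+-}\oplus\CC e^{-+}$. Let $w$ be the highest-weight vector of $\cL(a,b)$. By \eqref{eq:br}, $f^{++}w$ is annihilated by $\n'$, and it is zero if and only if $a=b$. The $\n'$-highest weight of $\cL(a,b)$ is therefore
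\[
\tau(a,b)=\begin{cases}(a,b)&\text{if }a\ne b,\\(a-1,b-1)&\text{if }a=b.\end{cases}
\]
The set $\tau(Z)$ is the common zero set of the Harish-Chandra projections of $\cS_\circ$ for this decomposition. These are polynomials of degree at most $n$.

\begin{Lemma}\label{lem:Sigma}
The set $\tau(Z)$ is preserved by $(x,y)\mapsto(k-x,-k-y)$. Equivalently, $Z$ is preserved by
\[
\Sigma(a,b)=\begin{cases}(k-a,-k-b)&\text{if }a-b\notin\{0,2k\},\\(1+k-a,1-k-b)&\text{if }a-b\in\{0,2k\}.\end{cases}
\]
\end{Lemma}
\begin{proof}
Take a vector of weight $(x,y)$ in a $\V/\J$-module, annihilated by $\n'$ and all positive modes. After twisting by $\sigma^-$, it has weight $(x-k,y+k)$ and is annihilated by $\g^{(-2)}$, $e^{+-}$, $e^{-+}$ and all positive modes. Twisting by both Weyl reflections makes it an $\n'$-highest-weight vector of weight $(k-x,-k-y)$.
\end{proof}

Put $Y=\{x:(x,-x)\in\tau(Z)\}$. The vacuum module shows that $0\in Y$. For $x\ne0$, we have $x\in Y$ if and only if $(x,-x)\in Z$.

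\begin{Lemma}\label{lem:Y}
We have $|Y|\le n$. If $r\in Y\cap\ZZ$, then $Y$ contains $r-sk$ and $u-r-sk$ for $0\le s<v$. In particular, $n\ge2v$.
\end{Lemma}
\begin{proof}
For the first claim, it suffices to show that $Y\ne\CC$. Take $x\notin\QQ$ and induce $\cL(x,-x)$ to a generalised Verma module over $\V$. A nonzero proper submodule would contain a highest-weight vector at some depth $m>0$, with parameters $(x+i,-x+j)$ for integers $i$ and $j$. Then \eqref{eq:Delta} gives $4km=(i+j)(2x+i-j)$, which is impossible. The induced module is therefore irreducible. It is also faithful: if $0\ne w\in\V$ and $w'\ne0$ lies in the top space, then the leading Poincar\'e--Birkhoff--Witt term of $w_{(-1)}w'$ is that of $w$, tensored with $w'$. Hence $x\notin Y$.

By Lemma~\ref{lem:Sigma} and (R), $Y$ is preserved by $x\mapsto k-x$ and by negating nonintegers. Applying these in turn, starting from $r$, gives
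\[
r,\quad k-r,\quad r-k,\quad 2k-r,\quad\dots,\quad r-(v-1)k,\quad u-r.
\]
We may then start again from $u-r$. Taking $r=0$ produces $2v$ distinct elements.
\end{proof}

\subsection{Singular vectors}

\begin{Proposition}\label{prop:sing}
We have $n=(u+1)v$, $Y=A^+$ and $A\times\CC\subset Z$. The component $\cS_q$ of largest grade has spin $(u,0)$.
\end{Proposition}
\begin{proof}
Let $\cS_q$ have spin $(j_1,j_2)$, so that $kn=j_1(j_1+1)-j_2(j_2+1)$.

Take irreducible modules of highest weights $a-1$ and $b-1$ for the two affine factors in (K3), and tensor them with $\mathsf F$. The top space of this $\V$-module has $\cL(a,b)$ as a subquotient. As $Z\ne\CC^2$ by Lemma~\ref{lem:Y}, $\phi$ is nonzero on $\cS$, hence injective on it.

The vectors of $\phi(\cS_q)$ are annihilated by the nonnegative modes of the $p$. They therefore involve no $\theta$, and so involve exactly $q$ modes of the $p$. Decompose these vectors by their conformal weight in the product of the two affine factors, and let $\ell$ be the least weight that occurs. For $X\in\g_0$ and $m>0$, consider the part of weight $\ell-m$ in the equation
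\[
(X_m+X^{\mathsf F}_m)\,\phi(\cS_q)=0.
\]
It says that $X_m$ annihilates the components of weight $\ell$. By (K2), the affine part of these components has spin $(j,0)$, where either $\ell=j=0$, or $\ell>0$ and $j=u-1$. Since $q\le2$, it follows that $j_1\le j+1$. Thus
\begin{equation}\label{eq:upper}
kn\le(j+1)(j+2),\qquad\text{with equality only if }(j_1,j_2)=(j+1,0).
\end{equation}

If $\ell=0$, then $2v\le n\le2v/u$. This forces $u=1$, so $A$ is empty. If $\ell>0$, repeat the previous paragraph with $\V^{k-2}(\sltwo)$ replaced by its simple quotient. Now only multiples of the vacuum are annihilated by all positive modes, so the image of $\cS$ must be zero. By (K2), the tensor products above then give $A\times\CC\subset Z$.

In both cases, $j=u-1$ and $0,1,\dots,u-1\in Y$. Lemma~\ref{lem:Y} gives $A^+\subset Y$, whence
\[
(u+1)v\le|Y|\le n\le\frac{u(u+1)}k=(u+1)v.
\]
Equality holds throughout, and \eqref{eq:upper} determines the spin.
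\end{proof}

\subsection{Highest-weight modules and ideals}

The isolated points of $Z$ will be labelled by the integers $(\eps,s,t)$ satisfying
\begin{equation}\label{eq:labels}
\eps\in\{0,1\},\qquad s\ge1,\qquad 0\le t\le s-2\eps,\qquad t\equiv s\pmod 2.
\end{equation}

\begin{Theorem}\label{thm:Z}
The set $Z$ consists of $A\times\CC$ and the points $(\pm(\eps+sk),\pm(\eps+tk))$, where \eqref{eq:labels} holds and $s\le v$. The signs are independent, except that the first is $+$ when $s=v$ and the second is $+$ when $(\eps,t)=(1,0)$.
\end{Theorem}
\begin{proof}
Since $\cS$ is a quotient of $\Lambda(\g_{-1})\otimes\cS_q$, we have $j\le1$ in \eqref{eq:P}. We may therefore negate the second coordinate of a point of $Z$ whenever it is not $1$.

\emph{Diagonals and vertical lines.}
If $(0,0)\in Z$, then every $g$ vanishes at the origin. Each $P(x,-x)$ then has a double zero at $0$, as well as the $n-1$ zeros in $A^+\setminus\{0\}$. It thus vanishes identically, contradicting $Y=A^+$. As $1\in A^+$ and $-1\notin A^+$, we conclude that, for either sign,
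\begin{equation}\label{eq:diag}
(x,\pm x)\in Z\quad\Longleftrightarrow\quad x\in A^+\setminus\{0\}.
\end{equation}
The set of $a$ with $\{a\}\times\CC\subset Z$ is therefore contained in $A^+\setminus\{0\}$. It is preserved by $a\mapsto k-a$ and by negating nonintegers. These operations carry every element of $A^+\setminus A=\{jk:1-v\le j\le v\}$ to $0$, so this set is exactly $A$.

\emph{The listed points lie in $Z$.}
Those with $t=s$ are covered by \eqref{eq:diag}. For the others, the reflection rules let us take both signs to be $+$. If $2\le s\le v$ and $x=1-\eps-(s-1)k$, then $(x,x)\in Z$ and
\[
\Sigma(x,x)=(\eps+sk,\ \eps+(s-2)k).
\]
Suppose that $(a,b)=(\eps+sk,\eps+tk)\in Z$, with $2\le t\le s-2$. Then $b$ and $b-k$ are nonintegers, $a+b>2k$ and $b<a$. Alternating (R) and $\Sigma$ gives
\[
(a,b)\mapsto(a,-b)\mapsto(k-a,b-k)\mapsto(k-a,k-b)\mapsto(a,b-2k).
\]
Descending induction on $t$ now produces all the points.

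\emph{There are no other points.}
Let $(a,b)\in Z$, with $a\notin A$. By (R), we may first suppose that $\operatorname{Re}b\ge0$. For $m\ge0$, put $b_m=b+mk$, and let $a_m$ be $a$ for even $m$ and $k-a$ for odd $m$. If $(a_m,b_m)\in Z$ and $a_m-b_m\notin\{0,2k\}$, then $\Sigma$ and (R) give $(a_{m+1},b_{m+1})\in Z$. This cannot continue forever, because $Z$ is Zariski closed and does not contain $\{a\}\times\CC$. So for some $m$, the point $(a_m,b_m)$ lies in $Z$ and one of the following holds.
\begin{itemize}
\item $a_m=b_m$. Since $a_m\notin A$ and $\operatorname{Re}b_m\ge0$, \eqref{eq:diag} gives $a_m=b_m=jk$ with $1\le j\le v$. We set $\eps=0$.
\item $a_m=b_m+2k$. Then $\Sigma(a_m,b_m)=(x,x)$ with $x=1+k-a_m$. Here $x\in A^+\setminus\{0\}$ and $x-1\notin A$. Hence $(a_m,b_m)=(\eps+jk,\eps+(j-2)k)$, with $\eps\in\{0,1\}$ and $1+\eps\le j\le v$.
\end{itemize}
Put $s=j$ for even $m$ and $s=j-1$ for odd $m$. In both cases,
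\begin{equation}\label{eq:cand}
(a,b)=\bigl((-1)^m(\eps+sk),\ \eps+tk\bigr),\qquad t\le s-2\eps,\quad t\equiv s\pmod2.
\end{equation}
If $s=0$, this point is $(0,0)$, which is excluded. So $1\le s\le v$, and the sign is $+$ if $s=v$. In particular, no point of $Z$ has first coordinate $-1$.

When $\eps=0$, the condition $t\ge0$ is automatic. When $\eps=1$, we must still exclude $t<0$, and also the second sign being $-$ for $t=0$. By (R), it suffices to show that
\[
Q_0=(1+sk,\,-1-tk)\notin Z\qquad\text{for }1\le s\le v,\quad -1\le tk\le0,\quad t\equiv s\pmod 2.
\]
Put $Q_m=Q_0+(-mk,mk)$ and suppose that $Q_m\in Z$, with $0\le m<s$. The difference of its coordinates is $\delta=2+(s+t-2m)k$. If $\delta\in\{0,2k\}$, then $1\in k\ZZ$, so $u=1$ and $\delta\ge2+tk-sk+2k\ge2k$. Equality forces $m=s-1$ and $Q_m=(1+k,1-k)$, whose image under $\Sigma$ is the excluded point $(0,0)$. Hence $\delta\notin\{0,2k\}$ and $\Sigma Q_m=-Q_{m+1}$. Both coordinates of this point are less than $1$, so $Q_{m+1}\in Z$ by (R). Thus $Q_0\in Z$ would imply $-Q_s\in Z$, although $-Q_s$ has first coordinate $-1$.
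\end{proof}

\begin{Theorem}\label{thm:length}
The ideal $\J$ is the only nonzero proper ideal of $\V$.
\end{Theorem}
\begin{proof}
The vectors of a given positive conformal weight that are annihilated by all positive modes form a graded $\g$-module. By Proposition~\ref{prop:sing}, it is zero unless the weight is $n=(u+1)v$. The top space of a nonzero ideal contained in $\J$ therefore lies in $\cS$, and so $\J$ is irreducible.

If $\V/\J$ were not simple, it would have a singular subspace $\cL(a,b)$, with $(a,b)\in Z$ a pair of positive integers. Theorem~\ref{thm:Z} gives $a\le u+1$. By \eqref{eq:Delta}, this subspace has conformal weight at most $\frac14(u+2)v<n$. As $\V$ and $\V/\J$ agree below weight $n$, this is a contradiction. Hence $\J$ is maximal. It contains every proper ideal, because the sum of all proper ideals has no component of conformal weight $0$.
\end{proof}

\subsection{The associated variety}

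For $x\in\g_0$, evaluation at $x$ on the $C_2$-algebra of $\V$ defines a functional $\xi_x$ on $\V$. It is determined by
\begin{equation}\label{eq:xi}
\xi_x(\mathbf 1)=1,\qquad \xi_x(X_{-m}w)=\delta_{m,1}\langle x,X\rangle\,\xi_x(w),\qquad X\in\g,\quad m\ge1.
\end{equation}
The next proof adapts \cite[Lemma~2.1]{ADS} to $\psl$.

\begin{Proposition}\label{prop:var}
Suppose that $x=(x_1,x_2)\in\sltwo\oplus\sltwo$ satisfies $\xi_x(\cS)=0$. Then $x_1$ is nilpotent. If $u=1$, then $x_2$ is also nilpotent.
\end{Proposition}
\begin{proof}
The set of such $x$ is closed, conic and invariant under conjugation. Passing to semisimple parts, we need only consider $x\in\h$.

Choose bases $\{U_i\}$ and $\{U^i\}$ of $\h^\perp$, with $U_i$ a vector of root $\alpha_i$ and $\langle U^i,U_j\rangle=\delta_{ij}$. For each of the four pairs of roots $\pm\alpha$, put $C_\alpha=\frac12\sum_{\alpha_i=\pm\alpha}U_iU^i$, acting by zero modes. We claim that, for $x,y\in\h$ with $x$ regular,
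\begin{equation}\label{eq:Cas}
k\,\partial_y\xi_x=\xi_x\circ(y_1+\Theta),\qquad \Theta=\sum_{\pm\alpha}\frac{\alpha(y)}{\alpha(x)}\,C_\alpha,
\end{equation}
where $y_1$ is the mode of $y$ of index $1$. With $r_i=\alpha_i(y)/\alpha_i(x)$, we have
\[
[\Theta,X_{-m}]=\sum_ir_i\Bigl(\pm[U^i,X]_{-m}(U_i)_0+\tfrac12[U_i,[U^i,X]]_{-m}\Bigr),
\]
the sign being $+$ when $[U^i,X]$ is even. Invariance of the form gives
\[
\sum_ir_i\langle x,[U^i,X]\rangle U_i=-[y,X],\qquad
\sum_ir_i\langle x,[U_i,[U^i,X]]\rangle=\sum_i\langle y,[U_i,[U^i,X]]\rangle.
\]
The last sum is zero because the Casimir element vanishes in the adjoint module. Moreover, $[y_1,X_{-m}]=[y,X]_{1-m}+k\langle y,X\rangle\delta_{m,1}$ and $\langle x,[y,X]\rangle=0$. The right-hand side $\zeta$ of \eqref{eq:Cas} therefore satisfies $\zeta(\mathbf 1)=0$ and
\[
\zeta(X_{-m}w)=\delta_{m,1}\bigl(\langle x,X\rangle\zeta(w)+k\langle y,X\rangle\xi_x(w)\bigr).
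\]
By \eqref{eq:xi}, these conditions characterise $k\,\partial_y\xi_x$. This proves the claim.

Let $\Psi(x)$ be the restriction of $\xi_x$ to the zero-weight space $\cS^{\h}$. It is a homogeneous polynomial of degree $n$ on $\h$. Its components are the degree-$n$ parts of the Harish-Chandra projections of $\cS_\circ$, so $|Y|=n$ implies that $\Psi\ne0$. Suppose that $\Psi$ vanishes to order $m\ge1$ along a line through $0$. Compare leading terms in \eqref{eq:Cas}, using $y_1\cS=0$. This shows that the line is $\ker\alpha$ for a root $\alpha$, and that the leading coefficient of $\Psi$ is an eigenvector of the transpose of $C_\alpha$ with eigenvalue $km>0$. There are three cases.
\begin{itemize}
\item Let $\alpha$ be odd. The brackets among the root vectors for $\pm\alpha$ lie in $\ker\alpha$, which commutes with these vectors and annihilates $\cS^{\h}$. They thus act through an exterior algebra on the space that they generate from $\cS^{\h}$. So $C_\alpha$ is nilpotent on $\cS^{\h}$, and this case cannot occur.
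\item Let $\alpha$ be the root of $E^2$. The eigenvalues of $C_\alpha$ on $\cS^{\h}$ have the form $-j(j+1)\le0$, so this case cannot occur either.
\item Let $\alpha$ be the root of $E^1$. Then the line is $x_1=0$, and $km=j(j+1)$, where $j$ is the spin of the leading coefficient under the first $\sltwo$.
\end{itemize}
This proves the first assertion. If $u=1$, then $m=vj(j+1)\le n=2v$ forces $j=1$ and $\Psi=\alpha^{2v}\Psi_0$, with $\Psi_0$ constant. The Weyl reflection in $\alpha$ fixes $\alpha^{2v}$, but negates the zero-weight vector $\Psi_0$ of spin $1$. This contradicts the equivariance of $\Psi$, so $\Psi$ vanishes only at $0$.
\end{proof}

\section{Inverse reduction and ideals}\label{sec:inv}

In this section, $k$ is any nonzero level. Arakawa \cite{Ar05} proved that minimal reduction is exact on category $\mathcal O$. It sends an irreducible module to zero if $E^1_{-1}$ acts locally nilpotently, and to an irreducible module otherwise. Now, $E^1_{-1}$ is injective on $\V^k(\g)$, and it is locally nilpotent on the simple quotient if and only if $k\in\ZZ_{>0}$. Theorem~\ref{thm:length} and (K1) thus give the following result.

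\begin{Theorem}\label{thm:N4}
The small $N=4$ algebra $\umin$ is simple if $k\notin\QQ$ or $k\in\ZZ_{>0}$. At every other nonzero level, it has exactly one nonzero proper ideal.
\end{Theorem}

The levels $k=1$ and $2$ are those of central charge $-12$ and $-18$.

Let $\Pi$ be the half-lattice vertex algebra, with generators $c$, $d$ and $\ee^{mc}$, $m\in\ZZ$. Write $\Pi=\Pi_0\oplus\Pi_1$ according to the parity of $m$. Recall that $\upr$ is strongly generated by even elements $L,H$ and odd elements $\chi,\bar\chi,\psi,\bar\psi$. By \cite[Theorem~4.1]{FRR}, there is a conformal homomorphism $\Phi\colon\umin\to\upr\otimes\Pi$ with $\Phi(J^+)=\ee^{2c}$. Its image $\U$ is generated by
\begin{equation}\label{eq:semi}
\begin{gathered}
\ee^{2c},\qquad d-2(k+1)c,\qquad L+\tfrac12\no{cd}-\tfrac12(k+1)\partial c-\tfrac14\partial d,\qquad \chi\ee^c,\qquad\bar\chi\ee^c,\\
\psi\ee^{-c}+\cdots,\qquad\bar\psi\ee^{-c}+\cdots,\qquad H\ee^{-2c}+\cdots.
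\end{gathered}
\end{equation}
The omitted terms involve only $\chi$, $\bar\chi$, $L$ and $\Pi$, with even elements of $\upr$ paired with $\Pi_0$ and odd elements with $\Pi_1$. The next argument refines the one in \cite[Theorem~2.2]{FRR}, which is based on \cite{AKR}.

\begin{Proposition}\label{prop:atmost}
$\upr$ has at most one nonzero proper ideal. It is simple if $k\notin\QQ\setminus\ZZ$.
\end{Proposition}
\begin{proof}
Let $\U'$ be the increasing union of the $\U$-submodules generated by the $\ee^{-2mc}$, $m\ge0$. The $\ee^{2mc}$, $m\in\ZZ$, generate a commutative differential algebra, which lies in $\U'$ by the quotient rule. Taking the span of all $j$-th products is an associative and commutative operation on $\partial$-stable subspaces of a vertex superalgebra. It follows that $\U'$ is a vertex subalgebra. It contains $c=\frac12\no{\ee^{-2c}\partial\ee^{2c}}$, hence $d$, hence $\Pi_0$. Running through \eqref{eq:semi} in order shows that it contains $w\otimes\mathbf 1$ for every even $w\in\upr$.

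The adjoint action of $J^+_{-1}$ is nilpotent on each mode of the $N=4$ generators, and $(J^+_{-1})^m\ee^{-2mc}=\mathbf 1$. So $J^+_{-1}$ is locally nilpotent on $\U'/\U$. Consequently, $w\otimes\ee^{2mc}\in\U$ for even $w$ and large $m$.

If $\I\subsetneq\I'$ are ideals of $\upr$, then $[\chi_1,\bar\chi_{-1}]=2$ shows that $\I'\setminus\I$ contains an even element. Hence $\Phi^{-1}(\I\otimes\Pi)\subsetneq\Phi^{-1}(\I'\otimes\Pi)$. Both claims now follow from Theorem~\ref{thm:N4}, the uniqueness of the maximal ideal of $\upr$ and the isomorphism $\upr\cong\mathsf W^{-k}_{\mathrm{pr}}$.
\end{proof}

\section{Irreducible $\spr$-modules}\label{sec:W}

The isomorphism $\upr\cong\mathsf W^{-k}_{\mathrm{pr}}$ preserves $H$ and $L$. It therefore remains to study $k=u/v>0$ with $v\ge2$. We assume this unless otherwise stated.

\subsection{The principal reduction}

We recall what we need from \cite[Sections~2 and~3]{FRR}. Let $\mathsf C$ be the tensor product of $\V$ with fermionic ghosts $(b^i,c^i)$, $i=1,2$, and bosonic ghosts $(\beta^j,\gamma^j)$, $j=e,f$. Then $\upr$ is the cohomology of $\mathsf C$, in ghost number $0$, for the zero mode of
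\[
D=(E^1+\mathbf 1)c^1+(E^2-\mathbf 1)c^2-e^{++}\gamma^e-f^{++}\gamma^f.
\]
Conformal weights in $\V$ are now shifted by $-\frac12(H^1+H^2)$, and each ghost pair has weights $(0,1)$. The automorphism $\iota$ extends to $\mathsf C$, fixing $D$ and $L$, by acting on the bosonic ghosts as it does on $e$ and $f$.

The generators $\chi$ and $\bar\chi$ have conformal weight $1$. Those of weight $2$ may be taken to be the cocycles $\widetilde X=B^1,B^2,\sqrt k\,\psi,\sqrt k\,\bar\psi$ attached to $X=F^1,F^2,e^{--},f^{--}$. Each $\widetilde X-X$ involves only ghosts and currents of $\g^{(0)}$. For certain constants $\kappa_i$,
\begin{equation}\label{eq:B}
\begin{aligned}
B^1&=F^1-\tfrac14\no{H^{(1)}H^{(1)}}-\tfrac k2\partial H^{(1)}-\no{e^{(-+)}f^{(-+)}}+\kappa_1\no{\chi\bar\chi},\\
B^2&=F^2+\tfrac14\no{H^{(2)}H^{(2)}}-\tfrac k2\partial H^{(2)}-\no{e^{(+-)}f^{(+-)}}+\kappa_2\no{\chi\bar\chi}.
\end{aligned}
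\end{equation}
Here $H^{(i)}=H^i+2\no{b^ic^i}+\no{\beta^e\gamma^e}+\no{\beta^f\gamma^f}$, and the other parenthesised currents are corrected by terms of the form $\beta^jc^i$ and $b^i\gamma^j$. With $S=-(B^1+B^2)/k$, we have $H=\frac12(B^2-B^1-S)$ and $L=S-\frac12\no{\chi\bar\chi}$.

A highest-weight vector for the Zhu algebra is annihilated by $\chi_\circ$ and $\psi_\circ$ and has eigenvalues $(h,\Delta)$ under $H_\circ$ and $L_\circ$. Its Verma module is $4$-dimensional, with relative grades $0,-1,-1,-2$. This module is irreducible if $\Delta\ne0$. If $\Delta=0$, its irreducible quotient is $1$-dimensional. Every irreducible module of the Zhu algebra arises in this way. We write $\cH(a,b)$ for the irreducible $\upr$-module with
\begin{equation}\label{eq:param}
\Delta=\frac{a^2-b^2}{4k},\qquad h=\frac{a^2+b^2-2k^2}8-\frac\Delta2.
\end{equation}
Equivalently, $B^1_\circ$ and $B^2_\circ$ act on its highest-weight vector by $\frac14(k^2-a^2)$ and $\frac14(b^2-k^2)$. The irreducible lower-bounded modules are thus in bijection with the pairs $(a^2,b^2)$.

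By Proposition~\ref{prop:sing}, $\cS\cong\cL(2u+1,1)$. The largest eigenvalue of $\frac12(H^1+H^2)$ on $\cS$ is therefore $u+1$. Let $\cS^m$ be the sum of the eigenspaces with eigenvalue at least $u+1-m$. These spaces are $\g^{(0)}$-stable, and irreducibility gives
\begin{equation}\label{eq:filt}
\cS^{m+1}=\cS^m+\g^{(-2)}\cS^m,\qquad m\ge0.
\end{equation}
The vectors of $\cS^0$ are annihilated by all nonnegative affine modes of $\g^{(2)}$. They are thus cocycles in $\mathsf C$, of conformal weight
\[
\nu=n-(u+1)=(u+1)(v-1).
\]
Let $\I$ be the ideal of $\upr$ generated by their classes.

\subsection{Whittaker vectors}

Let $\cN$ be an irreducible $\g$-module, and put
\[
\Wh(\cN)=\{w\in\cN: E^1w=-w,\ E^2w=w,\ e^{++}w=f^{++}w=0\}.
\]
Take the irreducible $\V$-module with top space $\cN$ and twist it by $\sigma^+$. Tensor the result with the ghost module generated by a vector $\omega$ that is annihilated by $b^i_0$, $\beta^j_0$ and all positive modes. This $\mathsf C$-module is lower bounded for the shifted conformal weight. Its top space is spanned by $\cN\otimes\omega$ and its images under products of the $c^i_0$ and $\gamma^j_0$. From the formula for $D$, the cohomology of this top space in ghost number $0$ is $\Wh(\cN)$.

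The Zhu algebra of $\upr$ therefore acts on $\Wh(\cN)$, with the following properties.
\begin{itemize}
\item Each $\widetilde X_\circ$ acts as $X$ plus an element of $U(\g^{(0)})$.
\item The class of $w\in\cS^0$ acts as $w_\circ\in U(\g)$. Indeed, positive modes annihilate $w$, so Li's operator only multiplies its field by a power of $z$.
\item If $\cS_\circ\cN=0$, then the fields of $\cS^0$ vanish on the whole $\mathsf C$-module. Hence $\I_\circ$ annihilates $\Wh(\cN)$.
\end{itemize}

\begin{Lemma}\label{lem:descent}
If $\cS^0_\circ$ annihilates a nonzero submodule $\cT$ of $\Wh(\cN)$, then $\cS_\circ\cN=0$.
\end{Lemma}
\begin{proof}
For $w\in\cS^m$, the bracket $[\widetilde X_\circ,w_\circ]$ acts as $(Xw)_\circ$ plus an element of $U(\g)\cS^m_\circ$. Induction using \eqref{eq:filt} gives $\cS_\circ\cT=0$. The vectors annihilated by $\cS_\circ$ form a $\g$-submodule, which must then be all of $\cN$.
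\end{proof}

Let $\cM$ be the irreducible Whittaker $\g_0$-module \cite{Kos} with $\Omega^1=a^2$ and $\Omega^2=b^2$, generated by a vector $w_0$ with $E^1w_0=-w_0$ and $E^2w_0=w_0$. Put $\cN(a,b)=\cL(\cM)$. Applying the elements \eqref{eq:hw} to $w_0$ shows that
\begin{equation}\label{eq:NZ}
\cS_\circ\,\cN(a,b)=0\quad\Longleftrightarrow\quad(a,b)\in Z_0.
\end{equation}

\begin{Lemma}\label{lem:weight}
The vector $w=f^{++}w_0$ is a highest-weight vector of $\Wh(\cN(a,b))$, of weight \eqref{eq:param}.
\end{Lemma}
\begin{proof}
Since $\g^{(2)}$ is abelian, $w\in\Wh(\cN(a,b))$. On $\cM$, we have $e^{+-}f^{++}=E^1$. This shows that $w\ne0$ and that $\cM\cap\Wh(\cN(a,b))=0$. Considering grades, we get $\chi_\circ w=\psi_\circ w=0$.

The zero modes of $\no{b^ic^i}$ and $\no{\beta^j\gamma^j}$ act on $\omega$ by $1$ and $-1$, while those of $\beta^jc^i$ and $b^i\gamma^j$ annihilate it. So $H^{(1)}_0$ and $H^{(2)}_0$ act as $H^1+k$ and $H^2-k$. Now \eqref{eq:B} and \eqref{eq:br} give
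\begin{align*}
B^1_\circ w&=\bigl(F^1-\tfrac14(H^1)^2+\tfrac14k^2+f^{-+}e^{-+}\bigr)f^{++}w_0=\tfrac14f^{++}(k^2-\Omega^1)w_0,\\
B^2_\circ w&=\bigl(F^2+\tfrac14(H^2)^2-\tfrac14k^2+f^{+-}e^{+-}\bigr)f^{++}w_0=\tfrac14f^{++}(\Omega^2-k^2)w_0.
\end{align*}
In each line, the last term in the parentheses cancels $[F^i,f^{++}]w_0$. These are the required eigenvalues.
\end{proof}

\subsection{The classification and the maximal ideal}

\begin{Theorem}\label{thm:main}
Let $k=u/v$, with $u\ge1$ and $v\ge2$ coprime. The irreducible lower-bounded $\spr$-modules are precisely the following:
\begin{enumerate}
\item $\cH(r-sk,b)$, with $1\le r\le u-1$, $1\le s\le v-1$ and $b\in\CC$;
\item $\cH(\eps+sk,\eps+tk)$, with $\eps\in\{0,1\}$, $1\le s\le v-1$, $0\le t\le s-2\eps$ and $t\equiv s\pmod2$.
\end{enumerate}
The first family forms $\frac12(u-1)(v-1)$ lines in the $(h,\Delta)$-plane. The second consists of $\frac12v(v-1)$ distinct points, none of which lies on these lines.
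\end{Theorem}
\begin{proof}
By Theorem~\ref{thm:Z}, the listed parameters form $Z_0$, up to signs. If $(a,b)\in Z_0$, then $\I_\circ$ annihilates $\Wh(\cN(a,b))$, by \eqref{eq:NZ}. Lemma~\ref{lem:weight} then shows that $\I$ annihilates $\cH(a,b)$.

Conversely, suppose that $\I$ annihilates $\cH(a,b)$. If $\Delta\ne0$, the vector of Lemma~\ref{lem:weight} generates a copy of the top space of $\cH(a,b)$. Lemma~\ref{lem:descent} and \eqref{eq:NZ} give $(a,b)\in Z_0$.

For $\Delta=0$, we count zeros. An element of conformal weight $\nu$ acts on the $1$-dimensional top space of weight $(h,0)$ by a polynomial in $h$ of degree at most $\nu/2$. Choose $(x,x)\notin Z_0$. By Lemma~\ref{lem:weight}, $\Wh(\cN(x,x))$ has a nonzero finite-dimensional submodule on which $L_\circ=0$, hence a $1$-dimensional one. By Lemma~\ref{lem:descent}, $\cS^0_\circ$ does not annihilate it. Some element of $\cS^0$ therefore gives a nonzero polynomial. Now, $(a,a)\in Z_0$ if and only if $a\in A^+\setminus\ZZ$. These $\nu$ values of $a$ supply $\nu/2$ distinct zeros $h=\frac14(a^2-k^2)$, so the polynomial has no others.

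We have shown that $\I$ annihilates $\cH(a,b)$ if and only if $(a,b)\in Z_0$. As $Z_0$ is neither $\CC^2$ nor empty, $\I$ is nonzero and proper. By Proposition~\ref{prop:atmost}, $\spr=\upr/\I$.

Finally, the only identifications among the lines are $(r,s)\sim(u-r,v-s)$. The numbers $\eps+sk$ are positive, distinct and outside $A$. For each $s$, there are exactly $s$ pairs $(\eps,t)$ satisfying \eqref{eq:labels}. This gives the stated counts.
\end{proof}

We compare this list with the computations of \cite[Section~3.3]{FRR}.
\begin{itemize}
\item For $k=\frac12$, it contains only the vacuum module $\cH(k,k)$, as it must for symplectic fermions.
\item For $k=\frac13$, the weights are $(h,\Delta)=(0,0)$, $(\frac1{12},0)$ and $(-\frac5{36},\frac13)$. These are three of the four solutions of the necessary conditions found there. The fourth, $(-\frac59,-\frac53)$, does not occur.
\item For $k=\frac32$, we obtain the vacuum and the line $4h+5\Delta+2=0$. Every solution found there thus occurs.
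\end{itemize}

\begin{Theorem}\label{thm:ideal}
For $k\ne0$, $\upr$ is simple if and only if $k\notin\QQ\setminus\ZZ$. For $k=\pm u/v$ with $v\ge2$, it has exactly one nonzero proper ideal. This ideal is an irreducible highest-weight module, whose highest-weight vector has grade $+1$ and conformal weight $(u+1)(v-1)$.
\end{Theorem}
\begin{proof}
By Proposition~\ref{prop:atmost} and the previous proof, it only remains to describe the top space of the irreducible module $\I$. Let its conformal weight be $\nu'$, so that $0<\nu'\le\nu$. Since this space generates $\I_\circ$, it gives polynomials of degree at most $\nu'/2$ with exactly $\nu/2$ common zeros on the line $\Delta=0$. Hence $\nu'=\nu$. The top space is therefore $4$-dimensional, with grades $m,m-1,m-1,m-2$ for some $m$. Since $\iota$ preserves $\I$, we have $m=1$.
\end{proof}

\subsection{Log-rationality}

\begin{Theorem}\label{thm:lisse}
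For $k\ne0$, $\spr$ is never rational. It is $C_2$-cofinite if and only if $k=\pm1/v$ with $v\ge2$, in which case it has exactly $\frac12v(v-1)$ irreducible lower-bounded modules. For $k=\pm u/v$ with $u,v\ge2$, its associated variety is an affine line.
\end{Theorem}
\begin{proof}
Except when $k=\pm1/v$ with $v\ge2$, there are infinitely many irreducibles, which rules out both rationality and $C_2$-cofiniteness. We return to $k=u/v$ with $v\ge2$.

\emph{The associated variety.}
The $C_2$-algebra of $\spr$ is generated by $B^1$, $B^2$ and four odd elements. A point of the associated variety is thus determined by the values $z_i$ of the $B^i$. Choose $x\in\g_0$ with
\[
\langle x,E^1\rangle=-1,\qquad\langle x,E^2\rangle=1,\qquad\langle x,H^i\rangle=0,\qquad\langle x,F^i\rangle=z_i.
\]
Extend $\xi_x$ to a character of the $C_2$-algebra $R$ of $\mathsf C$ by sending the ghosts to $0$. The derivation $D_0$ maps each generator of $R$ into $\ker\xi_x$, so $\xi_x$ is defined on $\upr$. By \eqref{eq:B}, $\xi_x(B^i)=z_i$. It is therefore the given point, and $\xi_x(\I)=0$.

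Let $K$ be the largest subspace of $\ker\xi_x\subset R$ that is stable under Poisson brackets with all the $\widetilde X$. It is an ideal, by the Leibniz rule, and it contains the image of $\cS^0$. For $w\in\cS^m$, we have $\{\widetilde X,w\}\in Xw+R\,\cS^m$. Induction using \eqref{eq:filt} shows that $K$ contains the image of $\cS$. Proposition~\ref{prop:var} now gives $z_1=0$, and also $z_2=0$ if $u=1$.

For $u=1$, all the generators of the $C_2$-algebra of $\spr$ are thus nilpotent, so it is finite-dimensional. For $u\ge2$, the associated variety is a nonzero conic subset of the line $z_1=0$, so it is this line.

\emph{Nonrationality.}
Let $w$ generate the Verma module of weight $(0,0)$ for the Zhu algebra of $\upr$. By \cite[Section~3.2]{FRR}, $\chi_\circ$ and $\psi_\circ$ annihilate the span of $\bar\chi_\circ w$ and $\bar\psi_\circ w$. On this span, $H_\circ$ has eigenvalues $\frac14\pm\frac k2$, and $\bar\chi_\circ w$ is not an eigenvector. The eigenvector for $\frac14+\frac k2$ therefore generates a $2$-dimensional submodule. The quotient $\cT$ is a nonsplit graded extension of two $1$-dimensional modules, lying in different grades. These are the top spaces of $\cH(k,k)$ and $\cH(1-k,1-k)$. Since $k$ and $1-k$ lie in $A^+\setminus\ZZ$, both are annihilated by $\I_\circ$. Hence the grade-$0$ part of $\I_\circ$ annihilates $\cT$.

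The top space of $\I$ is spanned by its grade-$0$ part and the images of that part under $\chi_0$ and $\bar\chi_0$. Indeed, if $w'$ is its highest-weight vector, then $\chi_0\bar\psi_0w'=\nu w'$, and $\bar\chi_0\bar\psi_0w'$ spans the part of grade $-1$. In the Zhu algebra, $\chi_0$ and $\bar\chi_0$ become brackets with $\chi_\circ$ and $\bar\chi_\circ$. It follows that all of $\I_\circ$ annihilates $\cT$. The Zhu algebra of $\spr$ is thus not semisimple, and so $\spr$ is not rational.
\end{proof}

\end{document}
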